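# Stabilization and collapse of self-interacting diffusions with a logarithmic singularity on compact Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a diffusion $X$ on a compact Riemannian manifold of dimension $n\ge2$ that interacts with its normalized occupation measure $\mu_t$ according to
$$dX_t=\sqrt2\,dW_t(X_t)-\nabla V_{\mu_t}(X_t)\,dt,\qquad V_\mu=\int V(\cdot,y)\,\mu(dy).$$
The symmetric kernel $V$ has the singularity $\chi\log d(x,y)$ on the diagonal. For every $\chi<2n$ we prove that, almost surely, the potential $V_{\mu_t}$ stays bounded and every limit point of $\mu_t$ solves the mean field equation $\mu\propto e^{-V_\mu}$. This extends the convergence theorem of Benaïm and Raimond to singular kernels. The constant $2n$ is optimal: on an explicit interval above it, $\mu_t$ converges to a Dirac mass with positive probability. For Coulomb attraction on a surface, the threshold is the Keller–Segel mass $8\pi$. At this mass, the occupation measure on the round sphere converges to a random conformal image of the uniform distribution.

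## 1 Introduction and main result

Let $\mathbb M$ be a smooth compact connected Riemannian manifold without boundary, of dimension $n\ge2$. We write $d$ for its distance, $B(x,r)$ for open balls, and $dx$ or $\mathcal U$ for the volume normalized to mass one. Absolutely continuous measures are identified with their densities. We consider the following kernels.

**Assumption 1.1.** The function $V$ is symmetric and $C^2$ off the diagonal of $\mathbb M^2$, with $|\nabla_x^2V(x,y)|\le C\,d(x,y)^{-2}$. There are $\chi\in\mathbb R$ and a Lipschitz function $V^0$ on $\mathbb M^2$ such that
$$V(x,y)=\chi\log d(x,y)+V^0(x,y).$$

The singularity is attracting for $\chi>0$ and repelling for $\chi<0$.

Call a finite measure $\mu$ *regular* if $\sup_{x,r}r^{-3/2}\mu(B(x,r))<\infty$. Every measure with bounded density is regular. For regular $\mu$, the potential $V_\mu=\int V(\cdot,y)\mu(dy)$ belongs to $C^{1,1/2}(\mathbb M)$, and we set
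$$\Pi(\mu)(dx)=\frac{e^{-V_\mu(x)}dx}{\int e^{-V_\mu(y)}dy}.$$
Let $\operatorname{Fix}(\Pi)$ be the set of regular probability measures with $\Pi(\mu)=\mu$.

Given a point $X_1$ and a regular probability measure $\mu_1$, the self-interacting diffusion is defined for $t\ge1$ by
$$dX_t=\sqrt2\,dW_t(X_t)-\nabla V_{\mu_t}(X_t)\,dt,\qquad \mu_t=\frac1t\Big(\mu_1+\int_1^t\delta_{X_s}ds\Big).\tag{1}$$
Here $W$ is a Brownian vector field, normalized so that the generator is $\Delta$ when $V=0$. By a solution we mean a weak solution for which every $\mu_t$ is regular.

We distinguish two kinds of long-time behavior.

- The process **stabilizes** if $\{V_{\mu_t}:t\ge1\}$ is relatively compact in $C(\mathbb M)$ and the weak limit points of $\mu_t$ form a compact connected subset of $\operatorname{Fix}(\Pi)$.
- The process **collapses** if $\mu_t$ converges weakly to a Dirac mass and $\limsup_{t\to\infty}(\min V_{\mu_t})/\log t<0$.

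Let $\chi_n\in(2n,3n)$ be the larger root of
$$(\chi-2n)(\chi-n+1)=2(n-1).$$

**Theorem 1.2.** *Under Assumption 1.1, the following holds for every initial condition.*

1. *For every $\chi\in\mathbb R$, equation (1) has a global solution, which is unique in law.*
2. *If $\chi<2n$, the process almost surely stabilizes.*
3. *If $2n<\chi<\chi_n$, the process almost surely either stabilizes or collapses, and it collapses with positive probability.*

**Remark 1.3.** Part 3 shows that the constant $2n$ in part 2 cannot be increased on any manifold. The bound $\chi_n$ comes from our estimates. We expect collapse to be possible for all $\chi>2n$, but we do not prove this. We treat the value $\chi=2n$ only on the round two-sphere, in Section 3.

**Example 1.4 (Coulomb attraction).** Let $n=2$ and $V=-\lambda G$, where $G$ is the Green function of $-\Delta$. In isothermal coordinates, $G+\frac1{2\pi}\log|x-y|$ is smooth, so Assumption 1.1 holds with $\chi=\lambda/2\pi$. Through $u=-V_\mu$, fixed points correspond to solutions of
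$$-\Delta u=\frac{\lambda}{\operatorname{vol}(\mathbb M)}\Big(\frac{e^u}{\int e^udx}-1\Big).\tag{2}$$
This is the stationary Keller–Segel equation. The process stabilizes for $\lambda<8\pi$, and it can collapse for $8\pi<\lambda<(5+\sqrt{17})\pi$.

**Example 1.5 (Coulomb repulsion).** Take $\lambda<0$ in the previous example. Multiplying (2) by $u$ and integrating shows that $u$ is constant. Hence $\mu_t\to\mathcal U$ almost surely, however strong the repulsion is.

### 1.1 Context

Diffusions that interact with their normalized occupation measure were introduced by Benaïm, Ledoux and Raimond [2], who related $\mu_{e^t}$ to the flow of $\dot\mu=-\mu+\Pi(\mu)$. Benaïm and Raimond [3, Theorem 2.4] proved that the limit set is a compact connected subset of $\operatorname{Fix}(\Pi)$ whenever $V$ is symmetric and $C^3$. This is the closest earlier result. Versions on $\mathbb R^n$ appear in [14], and self-interacting processes are used in [9, 10] to approximate equilibria of McKean–Vlasov equations. All of these works require a regular interaction. To our knowledge, the convergence theorem was not known for any $\chi\ne0$.

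Raimond [18] and Holbach and Raimond [13] multiply a smooth kernel by a weight of order $\log t$. They control the Poisson equation of the frozen diffusion by a bound of the form $Ce^{\kappa\|V_\mu\|_\infty}$, which forces the constant in the weight to be small. Our potentials may also be of order $\log t$ a priori, with a constant that is not small. We use the Itô decomposition of [2, 13, 18], but we need a different bound.

Logarithmic singularities have been studied extensively for systems of many particles, see [4, 11, 21]. Those results concern existence and the limit of a large number of particles. They do not apply to one particle interacting with its own past. Table 1 summarizes the situation for (1).

| Symmetric kernel | Long-time behavior | Source |
|---|---|---|
| $C^3$ | stabilization | [3] |
| $\chi<2n$ | stabilization | Theorem 1.2 |
| $4\log\lvert x-y\rvert$ on $\mathbb S^2$ | random conformal limit | Proposition 3.1 |
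| $2n<\chi<\chi_n$ | collapse with positive probability | Theorem 1.2 |

*Table 1: Self-interacting diffusions on compact manifolds.*

### 1.2 Outline of proof

We compare $\mu_t$ with a curve of continuous densities solving
$$t\,\partial_t\nu_t=-\nu_t+\Pi(\mu_t).$$
If $\varepsilon_t=\|V_{\mu_t}-V_{\nu_t}\|_\infty$ decays polynomially, then the free energy of [3] is almost decreasing along $\nu_t$. For $\chi<2n$ this rules out concentration.

The difficulty is to estimate $\varepsilon_t$ before concentration has been ruled out. Section 2.1 shows only that $\mu_t$ cannot concentrate below polynomially small scales. Wells of depth comparable to $\log t$ remain possible, and they might trap the particle.

Section 2.2 shows that such wells do not delay averaging when $\chi\le2n$. A well can trap the particle only if it carries mass greater than $n/\chi\ge1/2$, and two disjoint wells cannot both do so. We turn this observation into a bound for the Poisson equation that is polylogarithmic in the smallest scale of $\mu$.

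Section 2.3 deduces the decay of $\varepsilon_t$. Section 2.4 contains the deterministic estimates on concentration, and Section 2.5 completes the proof.

## 2 Proof of the main result

Constants $c,C\in(0,\infty)$ may change from line to line. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, $\|\cdot\|$ for the total variation norm, and $[f]_B$ for the average of $f$ over $B$. Set
$$I(\mu)=3+\sup_y\int\frac{\mu(dx)}{d(x,y)},\qquad b=\Big(\frac\chi2-n\Big)_+,\qquad \sigma=\Big(\frac{|\chi|}{n-1}-1\Big)_+.$$
Then $\chi<\chi_n$ is equivalent to $b\sigma<1$. For a regular probability measure $\mu$,
$$\mu(B(x,r))\le rI(\mu),\qquad \|\nabla V_\mu\|_\infty\le|\chi|I(\mu)+C,\qquad\|V_\mu\|_\infty\le C\log I(\mu),\tag{3}$$
where the last bound follows from Jensen's inequality.

### 2.1 Controlling the drift

We allow the process to start at any time $T\ge1$ from a regular probability measure $\mu_T$, so that $t\mu_t=T\mu_T+\int_T^t\delta_{X_s}ds$. Write $I_t=I(\mu_t)$.

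**Lemma 2.1.** *There is a global solution, unique in law. On bounded time intervals its law is equivalent to that of Brownian motion. For $q\ge1$ and $\epsilon>0$,*
$$\Big\|\sup_{T\le s\le t}I_s\Big\|_q\le Ct^{\sigma+\epsilon}.\tag{4}$$
*If $\chi=0$, then also $\|I_t\|_q\le C$. The constants depend on $(T,X_T,\mu_T)$ only through an upper bound for $I_T$.*

*Proof.* 1.) First let $X$ be Brownian motion on a fixed bounded time interval. By the heat kernel upper bound, the expected time spent in a ball of radius $r\le1$ is at most $Cr^{7/4}$, uniformly in the starting point. Kac's moment formula bounds the $q$-th moment of this time by $q!\,(Cr^{7/4})^q$. Cover $\mathbb M$ by $Cr^{-n}$ such balls, take an integer $q>4n$, and apply Borel–Cantelli along $r=2^{-j}$. It follows that the occupation measure is almost surely regular.

Along any path with regular occupation measure, $I_t$ is continuous in $t$. So is $V_{\mu_t}$ as an element of $C^1$, and hence, by interpolation, as an element of $C^{1,1/4}$. Let $\tau_k=\inf\{t:I_t\ge k\}$. The drift is bounded up to $\tau_k$, so Girsanov's theorem gives existence and uniqueness in law up to that time.

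2.) We now work with the solution stopped at $\tau_k$. Choose a smooth function $\psi$ with $0\le\psi'\le1$ that equals the identity near $0$ and is constant beyond half the injectivity radius. Put $\psi_y=\psi(d(\cdot,y))$. Then
$$\Delta\psi_y\ge\frac{n-1}{d(\cdot,y)}-C,\qquad|\nabla\psi_y-\nabla\psi_z|\le C\min\Big\{1,\frac{d(y,z)}{d(\cdot,y)}\Big\}.$$
Points are polar, so Itô's formula and (3) give
$$(n-1)\int_T^t\frac{ds}{d(X_s,y)}\le Ct+|\chi|\int_T^tI_s\,ds+|M_t(y)|.$$
The martingales $M(y)$ satisfy
$$\langle M(y)\rangle_t\le2t,\qquad\langle M(y)-M(z)\rangle_t\le C\,d(y,z)\,tI_t.$$
Let $q>2n$ and $h(t)=\|(t\wedge\tau_k)I_{t\wedge\tau_k}\|_q$. The Burkholder–Davis–Gundy inequality and Kolmogorov's criterion yield $\|\sup_y|M_{t\wedge\tau_k}(y)|\|_q\le C\sqrt{h(t)}$. Hence
$$h(t)\le Ct+\frac{|\chi|}{n-1}\int_T^t\frac{h(s)}s\,ds+C\sqrt{h(t)}.$$
Bound the last term by a small multiple of $h(t)$ plus a constant. Gronwall's lemma then gives $h(t)\le Ct^{1+\sigma+\epsilon}$, uniformly in $k$. For $\chi=0$ it gives $h(t)\le Ct$.

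3.) In particular, the probability of $\{\tau_k\le t\}$ tends to zero. The positive Girsanov density is therefore a true martingale, which proves existence, uniqueness and equivalence. Since $sI_s$ is nondecreasing, (4) follows by summing over dyadic times. ∎

This proves part 1 of Theorem 1.2. The form of the Girsanov density also shows that $(X_t,\mu_t)$ is a Markov process.

### 2.2 Controlling the Poisson equation

Let $\mu$ be a regular probability measure, let $w=e^{-V_\mu}$, and let $f$ be Lipschitz. By Schauder theory, there is a unique $Q_\mu f\in C^{2,1/4}$ with
$$\Delta Q_\mu f-\nabla V_\mu\cdot\nabla Q_\mu f=f-\Pi(\mu)(f),\qquad\int Q_\mu f\,dx=0.$$
It depends smoothly on $V_\mu\in C^{1,1/4}$. The left-hand side of the equation equals $w^{-1}\operatorname{div}(w\nabla Q_\mu f)$. This section proves the following estimate.

**Proposition 2.2.** *For all regular probability measures $\mu,\nu,\nu'$,*
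$$\|Q_\mu f\|_\infty+\Big\|\frac{d}{dh}\Big|_{h=0}Q_{\mu+h(\nu-\nu')}f\Big\|_\infty\le C\,(\log I(\mu))^C\,I(\mu)^b\,\|f\|_\infty,$$
*where $C$ depends only on $\mathbb M$ and $V$.*

Fix $\mu$, and write $I=I(\mu)$ and $N=\log I\ge1$. For a small constant $\delta>0$, to be fixed in the proof of Lemma 2.5, define
$$\rho(x)=\delta\,\sup\{r\le1:\mu(B(x,r))\le\delta/N\}.$$
This function is $\delta$-Lipschitz, and $\delta^2e^{-2N}\le\rho\le\delta$ by (3). By Vitali's lemma, there are balls $B_i=B(x_i,\rho_i)$, $1\le i\le k$, with $\rho_i=\rho(x_i)$, that cover $\mathbb M$ and whose concentric fifths are disjoint. We will use the norms
$$|g|_p=\Big(\int|g|^p\rho^{-n}dx\Big)^{1/p}.$$

**Lemma 2.3.** *The oscillation of $V_\mu$ on each doubled ball $2B_i$ is at most $C\sqrt\delta$, with $C$ independent of $\delta$. Moreover, for fixed $\delta$,*
$$k\le C\int\rho^{-n}dx\le CN^2.$$

*Proof.* The part of $\mu$ outside $B(x_i,\rho_i/\delta)$ creates a potential whose gradient on $2B_i$ is at most $C\delta/\rho_i$. The remaining part has mass $m\le\delta/N$. Since $|V|\le C\log(1+1/d)$, Jensen's inequality bounds its potential by $Cm\log(1+I/m)\le C\sqrt\delta$.

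If $\rho(x)<r\le\delta$, then $\mu(B(x,r/\delta))>\delta/N$. Fubini's theorem therefore gives $\mathcal U(\rho<r)\le CNr^n$. Summing over the $O(N)$ dyadic scales of $\rho$ bounds the integral. Each of the disjoint balls $\frac15B_i$ contributes at least $c$ to it. ∎

To measure the weight of larger balls, set
$$\Lambda(x,r)=r^n\exp\Big(-\chi\int\log(d(x,y)\vee r)\,\mu(dy)\Big),\qquad\Lambda_i=\Lambda(x_i,\rho_i).$$
The preceding proof shows that $w$ is comparable to $\Lambda_i\rho_i^{-n}$ on $2B_i$. The next lemma is where the constant $2n$ enters the averaging argument.

**Lemma 2.4.** *Let $i\ne j$ and $\ell=d(x_i,x_j)$. For $x\in\{x_i,x_j\}$ and $\rho(x)\le r\le5\ell$,*
$$\Lambda(x,r)\ge cI^{-b}\min\{\Lambda_i,\Lambda_j\}.$$

*Proof.* For almost every $r$,
$$r\,\partial_r\log\Lambda(x,r)=n-\chi\mu(B(x,r)).\tag{5}$$
If $\chi\le0$, then $\Lambda(x,\cdot)$ is increasing and we are done.

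Let $\chi>0$. One of the disjoint balls $B(x_i,\ell/2)$ and $B(x_j,\ell/2)$ has mass at most $1/2$. Call its center $x$, and call the other center $x'$. At $x$, the right-hand side of (5) is nonnegative for $r\le n/(\chi I)$, by (3). It is at least $-b$ for $r\le\ell/2$, and at least $-\chi$ for all $r$. Integrating proves the claim at $x$.

The values $\Lambda(x,5\ell)$ and $\Lambda(x',5\ell)$ are comparable. The claim at $x'$ thus holds at both endpoints $r=\rho(x')$ and $r=5\ell$. By (5), $\log\Lambda(x',r)$ is concave in $\log r$, so it holds in between. ∎

The following lemma uses the level set method of De Giorgi and Talenti [20], applied to all the balls at once.

**Lemma 2.5.** *Let $p\in\{4n,8n\}$. Let $R\in C^1(\mathbb M)$ be a weak solution of*
$$\operatorname{div}(w\nabla R)=wg+\operatorname{div}(wF),\tag{6}$$
*where the function $g$ and the vector field $F$ are continuous. Then*
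$$\operatorname{osc}R+|\rho\nabla R|_p\le CN^C\big(I^b|g|_p+|\rho F|_p\big).$$

*Proof.* 1.) By homogeneity, assume that $I^b|g|_p+|\rho F|_p\le1$. Put $E_s=\{R>s\}$ and
$$\theta_B(s)=[1_{E_s}]_B,\qquad\Phi_i(s)=\big[|\rho F|^21_{E_s}\big]_{B_i},\qquad e(s)=-\frac d{ds}\int_{E_s}w|\nabla R|^2dx.$$
Write $\theta_i=\theta_{B_i}$ and $\hat\theta_i=\min\{\theta_i,1-\theta_i\}$. Let $\mathcal B$ be the family of all balls $2^jB_i$ with $j\ge0$. It has at most $CN^3$ distinct members. Define
$$\Psi=\sum_i\hat\theta_i^{\,1/n-1}\big(|\theta_i'|+|\Phi_i'|\big)+\sum_{B\in\mathcal B}|\theta_B'|.$$
All derivatives exist almost everywhere, by monotonicity. Terms with $\hat\theta_i=0$ are omitted, since $\theta_i'=\Phi_i'=0$ almost everywhere on that set.

The set $\{2^{-j-1}<\hat\theta_i\le2^{-j}\}$ consists of at most two intervals. On each of them, Hölder's inequality bounds the variation of $\theta_i+\Phi_i$ by $C2^{-j(1-2/p)}$. Since $p>2n$, we can sum over $j$ and obtain
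$$\int\Psi(s)\,ds\le CN^3.\tag{7}$$
Fix $s\in(\min R,\max R)$ outside the exceptional null sets. We will bound $\Psi(s)$ from below.

2.) Let $\phi_h=h^{-1}\min\{(R-s)_+,h\}$, which tends to $1_{E_s}$ as $h\downarrow0$. Apply the $L^1$ Sobolev–Poincaré inequality to $\phi_h$ on $B_i$, then Cauchy–Schwarz, and let $h\downarrow0$. This gives
$$\Lambda_i\rho_i^{-2}\hat\theta_i^{\,2-2/n}\le Ce|\theta_i'|,\qquad\text{hence}\qquad\Lambda_i\rho_i^{-2}\hat\theta_i^{\,1-1/n}\le Ce\Psi.\tag{8}$$
Since $\mathbb M$ is connected, some $\hat\theta_i(s)$ is positive. Thus $e(s)>0$.

3.) We claim that, for $i\ne j$,
$$\theta_i\ge\tfrac12\ge\theta_j\quad\Longrightarrow\quad\min\{\Lambda_i,\Lambda_j\}\le CI^be\Psi.\tag{9}$$
Let $\ell=d(x_i,x_j)$, so that $\rho_i,\rho_j\le5\ell$. List the balls $B_i,2B_i,4B_i,\dots$ of radius at most $5\ell$, followed by the corresponding balls around $x_j$ in decreasing order. Two consecutive balls $B=B(x,r)$ and $B'$ of this list satisfy $\theta_B\ge\frac12\ge\theta_{B'}$. Their radii are comparable. Some $B^*\in\mathcal B$, with center $x$ and radius comparable to $r$, contains all minimizing geodesics between them.

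Choose $y\in B$ and $z\in B'$ independently and uniformly, and let $\gamma$ be the minimizing geodesic from $y$ to $z$. The segment inequality of Cheeger and Colding [8, Theorem 2.11] states that
$$\mathbb E\int_\gamma\varphi\le Cr\,[\varphi]_{B^*}\quad\text{for all Borel }\varphi\ge0.\tag{10}$$
Fix $v\in\mathbb M$ and $a\in(0,1)$. If $\gamma$ meets $B(v,ar)$, then either $y\in B(v,2ar)$, or $\gamma$ has length at least $ar$ inside that ball. So (10) gives $\mathbb P(d(v,\gamma)<ar)\le Ca^{n-1}$, and therefore
$$\mathbb E\log_+\big(r/d(v,\gamma)\big)\le C.$$
For $u\in\gamma$ we have
$$\big|\log d(u,v)-\log(d(x,v)\vee r)\big|\le C+\log_+\big(r/d(v,\gamma)\big).$$
Integrate against $\mu(dv)$ and use Markov's inequality. With probability at least $7/8$, the geodesic lies in
$$G=\{w\ge cr^{-n}\Lambda(x,r)\}.$$

With probability at least $1/4$, we have $y\in E_s$ and $z\notin E_s$. Both events therefore occur with probability at least $1/8$. Apply (10) to $\varphi=h^{-1}|\nabla R|1_{\{s<R\le s+h\}\cap G}$, use Cauchy–Schwarz, and let $h\downarrow0$. We obtain
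$$\Lambda(x,r)\le Cr^2e|\theta_{B^*}'|\le Ce\Psi.$$
Lemma 2.4 now gives (9).

4.) Test (6) with $\phi_h$, use Young's inequality, and let $h\downarrow0$:
$$e\le2\Big|\int_{E_s}wg\,dx\Big|+C\sum_i\Lambda_i\rho_i^{-2}|\Phi_i'|.\tag{11}$$
By (8), the sum is at most $Ce\Psi^2$.

Let $j$ maximize $\Lambda_j$. Since $\int wg\,dx=0$, we may replace $E_s$ by its complement in the first term of (11). We may thus assume that $\theta_j\le1/2$. Hölder's inequality gives
$$\Big|\int_{E_s}wg\,dx\Big|\le C|g|_p\sum_i\Lambda_i\theta_i^{1-1/n}.$$
Each summand is at most $CI^be\Psi$, by (8) if $\theta_i\le1/2$ and by (9) otherwise. Hence (11) becomes $e\le Ce(k\Psi+\Psi^2)$, and so $\Psi(s)\ge c/k$. Together with (7), this proves $\operatorname{osc}R\le CN^5$.

5.) Rescale $2B_i$ to unit size in normal coordinates, and divide (6) by $w(x_i)$. By Lemma 2.3, the coefficients are then within $C\sqrt\delta$ of the identity matrix. We fix $\delta$ so small that the interior $W^{1,p}$ estimate for such equations [17] holds for both values of $p$. It reads
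$$\big[|\rho\nabla R|^p\big]_{B_i}^{1/p}\le C\Big(\operatorname{osc}R+\big[|\rho F|^p\big]_{2B_i}^{1/p}+\big[|\rho^2g|^p\big]_{2B_i}^{1/p}\Big).$$
Summing over $i$ completes the proof. ∎

*Proof of Proposition 2.2.* Let $\|f\|_\infty\le1$, $\bar f=f-\Pi(\mu)(f)$ and $Q=Q_\mu f$. Lemma 2.5 with $F=0$ gives
$$\|Q\|_\infty+|\rho\nabla Q|_{8n}\le CN^CI^b.$$
Let $D=V_\nu-V_{\nu'}$. The derivative $R$ in the proposition has mean zero and solves (6) with
$$F=D\nabla Q,\qquad g=-D\bar f+\Pi(\mu)(D\bar f).$$
Since $\rho_i\ge ce^{-2N}$, we have $[|V(\cdot,y)|^{8n}]_{B_i}\le CN^{8n}$ for all $i$ and $y$. Minkowski's inequality gives $|D|_{8n}\le CN^C$. As $w$ is comparable to a constant on each $B_i$, we also get $\Pi(\mu)(|D|)\le CN^C$. Therefore $|g|_{4n}\le CN^C$ and $|\rho F|_{4n}\le CN^CI^b$. A second application of Lemma 2.5 finishes the proof. ∎

### 2.3 Controlling the averaging error

For the process started at time $T$, set $S_t=\int_T^t(\delta_{X_s}-\Pi(\mu_s))\,ds$.

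**Lemma 2.6.** *Let $\chi<\chi_n$ and $0<\eta<(1-b\sigma)/2$. Then $S_t/t\to0$ weakly, almost surely. If $V'$ is any kernel satisfying Assumption 1.1, possibly with another value of $\chi$, then*
$$\mathbb E\sup_{t\ge T}t^{\eta-1}\|V'_{S_t}\|_\infty\le C.$$
*The constant depends on $(T,X_T,\mu_T)$ only through an upper bound for $I_T$.*

*Proof.* 1.) Let $f$ be Lipschitz with $\|f\|_\infty\le1$. Put $Q_t=Q_{\mu_t}f$ and $H_t=CI_t^{b+\epsilon}$, with $\epsilon>0$ small. For $s<t$, we can write $\mu_t-\mu_s=\frac{t-s}t(\nu-\mu_s)$ with a regular probability measure $\nu$. Since $I$ is convex, Proposition 2.2 gives
$$\|Q_t\|_\infty\le H_t,\qquad\|Q_t-Q_s\|_\infty\le\frac{t-s}t\max\{H_s,H_t\}.$$
On each interval $[t_j,t_{j+1}]$ of a partition, apply Itô's formula to $Q_{t_j}(X_s)$. The map $t\mapsto Q_t$ is continuous in $C^2$, so we can let the mesh tend to zero. The process $Y_t=Q_t(X_t)$ then satisfies
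$$Y_t-Y_T=S_t(f)+\Gamma_t+M_t,\tag{12}$$
where $M$ is a continuous local martingale and $|d\Gamma_t|\le H_t\,dt/t$.

Let $\bar H=\sup_{s\le t}H_s$. Itô's formula for $Y^2$ yields
$$\langle M\rangle_t\le\bar H^2(1+2\log t)+4t\bar H+2\Big|\int_T^tY\,dM\Big|.$$
The $L^q$ norm of the last term is at most $C\|\bar H\|_{2q}\|\langle M\rangle_t\|_q^{1/2}$. After localization, Young's inequality lets us absorb the bracket into the left-hand side. Now use (4) and $b\sigma<1$, and return to (12). For every $q$ and every $\eta'<(1-b\sigma)/2$, we obtain
$$\Big\|\sup_{s\le t}|S_s(f)|\Big\|_q\le Ct^{1-\eta'}\|f\|_\infty.\tag{13}$$
Applying this at dyadic times to a countable dense family of functions proves the weak convergence.

2.) In the singular part of $V'$, replace $\log d$ by $\log(d\vee t^{-L})$. This changes the potential of a probability measure $\nu$ by at most $Ct^{-L}I(\nu)$. By (3), $I(\Pi(\mu_s))\le CI_s^C$. For large $L$, the resulting error in $\sup_{s\le t}\|V'_{S_s}\|_\infty$ therefore has bounded expectation.

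The truncated kernel is bounded by $C\log(2t)$ and is $Ct^L$-Lipschitz. It suffices to evaluate its potential on a net of mesh $t^{-L-1}$, which has polynomially many points. Taking $q$ large in (13) gives
$$\mathbb E\sup_{s\le t}\|V'_{S_s}\|_\infty\le Ct^{1-\eta''}$$
for some $\eta''>\eta$. Summation over dyadic $t$ concludes the proof. ∎

From now on, assume $\chi<\chi_n$, fix such an $\eta$, and start the process at time $1$. For $T\ge1$ and a smooth positive probability density $\nu$, define
$$\nu_t=\frac1t\Big(T\nu+\int_T^t\Pi(\mu_s)\,ds\Big),\qquad\varepsilon_t=\|V_{\mu_t}-V_{\nu_t}\|_\infty,\qquad\kappa_T=\sup_{t\ge T}(t/T)^\eta\varepsilon_t.\tag{14}$$

**Proposition 2.7.** *Almost surely, $\kappa_T<\infty$ and $\mu_t-\nu_t\to0$ weakly. Moreover, for every $\nu$ and every $\kappa>0$ there is a $T$ with $\mathbb P(\kappa_T\le\kappa)>0$.*

*Proof.* Condition on the past up to time $T$. We have $t(\mu_t-\nu_t)=T(\mu_T-\nu)+S_t$. Lemma 2.6 proves the first assertion and gives
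$$\mathbb E[\kappa_T\mid\mathcal F_T]\le\|V_{\mu_T}-V_\nu\|_\infty+C(K)T^{-\eta}\quad\text{on }\{I_T\le K\}.\tag{15}$$

Now consider the auxiliary process with kernel $-\log\nu(x)-\log\nu(y)$. For it, $\chi=0$ and $\Pi\equiv\nu$. Apply Lemma 2.1 to this process, and Lemma 2.6 with $V'=V$. There is a $K$ such that, for all large $T$, the event
$$\{I_T\le K,\ \|V_{\mu_T}-V_\nu\|_\infty\le\kappa/4\}$$
has positive probability. By equivalence of laws, the same is true for the original process. Choose $T$ so large that also $C(K)T^{-\eta}\le\kappa/4$, and apply Markov's inequality to (15). ∎

### 2.4 Controlling concentration

For a positive continuous probability density $\nu$, define
$$\operatorname{Ent}(\nu)=\int\nu\log\nu\,dx,\qquad J(\nu)=\operatorname{Ent}(\nu)+\tfrac12\nu(V_\nu),\qquad\mathcal D(\nu)=\operatorname{Ent}(\nu\,|\,\Pi(\nu)),$$
where $\operatorname{Ent}(\cdot\,|\,\cdot)$ is relative entropy. By symmetry of $V$, the curve (14) satisfies
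$$\begin{aligned}t\,\partial_tJ(\nu_t)&=\int\log\frac{\nu_t}{\Pi(\nu_t)}\,d\big(\Pi(\mu_t)-\nu_t\big)\\&=-\mathcal D(\nu_t)-\operatorname{Ent}(\Pi(\mu_t)\,|\,\nu_t)+\operatorname{Ent}(\Pi(\mu_t)\,|\,\Pi(\nu_t))\\&\le-\mathcal D(\nu_t)+2\varepsilon_t.\end{aligned}\tag{16}$$
In particular, $J(\nu_t)$ has a limit in $[-\infty,\infty)$, and
$$J(\nu_t)\le J(\nu)+2\kappa_T/\eta.\tag{17}$$
If the limit is finite, then $\int^\infty\mathcal D(\nu_t)\,dt/t<\infty$.

Say that $\nu$ is *$(r,m)$-spread* if every ball of radius $r\le1$ has mass at most $m$. In this case put $u=\int\log_+(r/d(\cdot,y))\,\nu(dy)$. As in Brezis and Merle [5], Jensen's inequality gives
$$e^{\alpha u(x)}\le1+\frac1m\int_{B(x,r)}\Big(\frac r{d(x,y)}\Big)^{\alpha m}\nu(dy).$$
Consequently,
$$\int(e^{\alpha u}-1)\,dx\le Cr^n\qquad\text{if }0\le\alpha m<n.\tag{18}$$
This yields a localized, non-sharp form of the logarithmic Hardy–Littlewood–Sobolev inequality [6].

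**Lemma 2.8.** *Let $m\in(0,1]$ satisfy $\chi m<2n$. If $\nu$ is $(r,m)$-spread, then*
$$J(\nu)\ge c\operatorname{Ent}(\nu)-C\log(2/r).$$

*Proof.* For $\chi\le0$ the kernel is bounded below. For $\chi>0$ we have $\nu(V_\nu)\ge-\chi\nu(u)-C\log(2/r)$. Choose $\alpha\in(\chi/2,n/m)$. The entropy inequality and (18) give $\alpha\nu(u)\le\operatorname{Ent}(\nu)+C$. ∎

Set $m_0=1/(2+2|\chi|)$, so that $3|\chi|m_0<n$.

**Lemma 2.9.** *Almost surely, if there is an $r>0$ such that $\nu_t$ is $(r,m_0)$-spread for all large $t$, then the process stabilizes.*

*Proof.* We have $|V_{\nu_t}|\le|\chi|u+C(r)$, and $\int e^{-V_{\nu_t}}dx\ge c$ by Jensen's inequality. By (18), $\Pi(\nu_t)$ is bounded in $L^3$. The same then holds for $\Pi(\mu_t)$, and hence for $\nu_t$.

The map $x\mapsto V(x,\cdot)$ is continuous into $L^{3/2}$. So $\{V_{\nu_t}\}$ is relatively compact in $C(\mathbb M)$, and so is $\{V_{\mu_t}\}$, because $\varepsilon_t\to0$. By (14), the densities $\nu_t$ lie in a compact set of positive continuous functions.

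It follows that $J(\nu_t)$ is bounded, and that $s\mapsto\mathcal D(\nu_{e^s})$ is integrable and uniformly continuous. Hence $\mathcal D(\nu_t)\to0$. Every limit point of $\nu_t$, and thus of $\mu_t$, is a fixed point. Finally, the limit set of a continuous curve in a compact metric space is compact and connected. ∎

For the next two lemmas, assume $2n<\chi<3n$ and fix $m_1$ with
$$\frac n\chi<\frac12<1-\frac n\chi<m_1<\frac{2n}\chi.$$

**Lemma 2.10.** *If $r\le1$ and $\nu(B(a,r))\ge m_1$, then $\Pi(\nu)(B(a,Lr)^c)\le CL^{n-\chi m_1}$ for all $L\ge2$.*

*Proof.* Write $\nu=\nu'+\nu''$, where $\nu'$ has mass $m_1$ and is carried by $B(a,r)$. Up to bounded factors, $e^{-V_\nu}=w'w''$, where $w'=\exp(-\chi\int\log d(\cdot,y)\,\nu'(dy))$ and $w''$ is defined likewise.

We have $w'\ge cr^{-\chi m_1}$ on $B(a,r)$. For $s\ge2r$, we have $w'\le Cs^{-\chi m_1}$ outside $B(a,s)$. By Jensen's inequality,
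$$\frac{w''(x)}{w''(z)}\le\frac1{1-m_1}\int\Big(\frac{d(z,y)}{d(x,y)}\Big)^{\chi(1-m_1)}\nu''(dy).$$
Since $\chi(1-m_1)<n$, it follows that $[w'']_B\le C\inf_Bw''$ for every ball $B$. Therefore
$$\Pi(\nu)\big(B(a,2s)\setminus B(a,s)\big)\le C(s/r)^{n-\chi m_1}\,\Pi(\nu)(B(a,r)).$$
Sum over dyadic $s\ge Lr$. ∎

The next proof adapts the mass quantization argument for Liouville equations [5, 15], using the symmetrization known from chemotaxis [19].

**Lemma 2.11.** *There are $c_0,r_0>0$ such that $\|\nu-\Pi(\nu)\|\le c_0$ implies that $\nu$ is $(r_0,m_0/2)$-spread.*

*Proof.* 1.) Suppose not. Then there are densities $\nu_k$, points $a_k$ and radii $r_k\to0$ such that, with $\pi_k=\Pi(\nu_k)$,
$$\|\nu_k-\pi_k\|\to0,\qquad\nu_k(B(a_k,r_k))=\sup_x\nu_k(B(x,r_k))=m_0/2.$$
Along a subsequence, $\nu_k(B(a_k,Lr_k))$ converges to some $m(L)$ for each integer $L$. The limits are the same for $\pi_k$. Let $m_*=\lim_{L\to\infty}m(L)>0$.

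On any ball $B$ of radius $r_k$, the density $\pi_k$ is comparable to a constant multiple of $e^{\chi u}$, where $u$ is defined from $\nu_k$ and $r_k$. Thus (18) gives $[\pi_k^3]_B^{1/3}\le C[\pi_k]_B\le Cr_k^{-n}$. By Hölder's inequality,
$$\sup_y\int d(x,y)^{-1}\pi_k(dx)\le C/r_k.\tag{19}$$

2.) Fix $L\ge4$. Let $\zeta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $k$, set
$$Z=\zeta\Big(\frac{d(\cdot,a_k)}{Lr_k}\Big)\nabla\frac{d(\cdot,a_k)^2}2,\qquad h(y)=\int Z(x)\cdot\nabla_xV(x,y)\,\pi_k(dx).$$
Integration by parts gives $\pi_k(\operatorname{div}Z)=\nu_k(h)$. By (19), $\|h\|_\infty\le CL$. We may therefore replace $\nu_k$ by $\pi_k$ and symmetrize:
$$\pi_k(\operatorname{div}Z)=\frac12\iint\big(Z(x)\cdot\nabla_xV+Z(y)\cdot\nabla_yV\big)\,\pi_k(dx)\pi_k(dy)+o(1).\tag{20}$$

The Lipschitz constant of $Z$ is bounded independently of $k$ and $L$, and $\nabla Z=\mathrm{Id}+o(1)$ on $B(a_k,Lr_k)$. By Assumption 1.1 and the first variation formula for $d$, the integrand in (20) is uniformly bounded. Furthermore:

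- it equals $\chi+o(1)$ if both points lie in $B(a_k,Lr_k)$;
- it is $O(1/L)$ if one of the points lies outside $B(a_k,L^2r_k)$.

The remaining pairs have asymptotic mass at most $2(m(L^2)-m(L))$. Letting $k\to\infty$ and then $L\to\infty$ gives $nm_*=\chi m_*^2/2$, that is, $m_*=2n/\chi$.

3.) Since $m_*>m_1$, Lemma 2.10 applies to $B(a_k,Lr_k)$ for some fixed $L$ and all large $k$. It forces $m_*=1$, which contradicts $\chi>2n$. ∎

### 2.5 Completing the proof

*Proof of Theorem 1.2, part 2.* Use (14) with $T=1$ and $\nu=\mathcal U$. By (17) and Lemma 2.8 with $m=r=1$, the entropy of $\nu_t$ is almost surely bounded. The densities $\nu_t$ are therefore uniformly integrable, and Lemma 2.9 applies. ∎

*Proof of Theorem 1.2, part 3.* Take any $T$ and $\nu$ in (14). By Lemma 2.8, there is a constant $J_0$ that bounds $J$ from below on $(r_0,m_0)$-spread densities.

1.) Suppose that $\lim J(\nu_t)>-\infty$. Then $\int^\infty\mathcal D(\nu_t)\,dt/t<\infty$. By Pinsker's inequality and Lemma 2.11, for large $t$ the interval $[te^{-m_0/2},t]$ contains a time $s$ at which $\nu_s$ is $(r_0,m_0/2)$-spread. Since $\nu_t(B)\le\nu_s(B)+\log(t/s)$, the density $\nu_t$ is $(r_0,m_0)$-spread. So the process stabilizes, and $\lim J(\nu_t)\ge J_0$.

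2.) Suppose that $J(\nu_t)\to-\infty$. Eventually $J(\nu_t)<J_0$, and then $\mathcal D(\nu_t)\ge c_0^2/2$ by Lemma 2.11. By (16), $J(\nu_t)\le-c\log t$ for large $t$. Since entropy is nonnegative, this gives the required bound on $\min V_{\mu_t}$.

By Lemma 2.8 with $m=m_1$, there are $\alpha>0$ and points $a_t$ such that
$$\nu_t(B(a_t,t^{-\alpha}))>m_1\quad\text{for all large }t.$$
Choose $\vartheta>1$ with $m_1+m_1/\vartheta>1$. For $t\le s\le\vartheta t$ we have $\nu_s\ge\nu_t/\vartheta$, so the balls at times $t$ and $s$ intersect. Hence $d(a_t,a_s)\le2t^{-\alpha}$, and $a_t$ converges to a point $a_\infty$.

Lemma 2.10 with $L=t^{\alpha/2}$ gives $\Pi(\nu_t)\to\delta_{a_\infty}$. The same convergence follows for $\Pi(\mu_t)$, for $\nu_t$, and finally for $\mu_t$. So the process collapses.

3.) A smooth bump of radius $r$ has free energy $(\chi/2-n)\log r+O(1)$, which tends to $-\infty$ as $r\to0$. After mixing in a small multiple of $\mathcal U$, we obtain a smooth positive density $\nu$ with $J(\nu)<J_0-1$. By Proposition 2.7, there is a $T$ such that $\kappa_T\le\eta/2$ with positive probability. On this event, (17) gives $\lim J(\nu_t)<J_0$. This excludes the first case. ∎

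## 3 A closer look at the case $\mathbb M=\mathbb S^2$

Let $\mathbb M$ be the unit sphere in $\mathbb R^3$ and $V(x,y)=\chi\log|x-y|$. Up to an additive constant, this is Example 1.4 with $\lambda=2\pi\chi$. For $0<\lambda<8\pi$, equation (2) on the round sphere has only constant solutions [7, 16]. Together with Example 1.5, Theorem 1.2 thus gives
$$\mu_t\to\mathcal U\quad\text{almost surely for every }\chi<4.$$

We now determine what happens at the critical value. The images of $\mathcal U$ under Möbius transformations are the measures
$$\omega_z(dx)=\Big(\frac{1-|z|^2}{|x-z|^2}\Big)^2dx,\qquad z\in\mathbb R^3,\ |z|<1.$$

**Proposition 3.1.** *Let $\chi=4$. Almost surely, the process stabilizes and $\mu_t\to\omega_{z_\infty}$ for a random point $z_\infty$ of the open unit ball. The law of $z_\infty$ has full support.*

### 3.1 The free energy near its critical points

Let $\chi=4$. A Möbius transformation $\tau$ satisfies $|\tau x-\tau y|^2=|\tau'(x)||\tau'(y)||x-y|^2$. It follows that $\Pi$ commutes with $\tau$, and that $J$ and $\mathcal D$ are invariant under $\tau$.

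A fixed point $\pi$ solves $-\Delta\log\pi=2(\pi-1)$. This says that $\pi$ times the round metric has curvature one. Such a metric is isometric to the round one, and the isometry is conformal. Hence $\operatorname{Fix}(\Pi)=\{\omega_z:|z|<1\}$.

The next lemma uses the gain in coercivity under a barycenter constraint, an idea due to Aubin [1].

**Lemma 3.2.** *The functional $J$ is bounded below. For every $K$ there is a $c_K>0$ such that*
$$J(\nu)\le K,\quad\mathcal D(\nu)\le c_K\quad\Longrightarrow\quad0\le J(\nu)-J(\mathcal U)\le5\mathcal D(\nu).$$

*Proof.* By Hersch's lemma [12], some Möbius image of $\nu$ has barycenter zero. We may therefore assume that $\int x\,d\nu=0$. Then $\nu$ is $(1,2/3)$-spread, and Lemma 2.8 gives $J(\nu)\ge c\operatorname{Ent}(\nu)-C$.

Put $v=V_{\mathcal U}-V_\nu$ and $E=\nu(v)$. Then $-\Delta v=2(\nu-1)$ and $\int v\,dx=0$. Moreover,
$$E=\frac12\int|\nabla v|^2dx,\qquad J(\nu)-J(\mathcal U)=\operatorname{Ent}(\nu)-\frac E2,\qquad\mathcal D(\nu)=\operatorname{Ent}(\nu)-E+\log\int e^vdx.$$
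The function $v$ is orthogonal to the spherical harmonics of degree at most one, so $\int v^2dx\le E/3$. If $E$ is small, the entropy inequality and Trudinger's inequality give
$$\operatorname{Ent}(\nu)\ge2E-\log\int e^{2v}dx\ge\frac43E-O(E^{3/2})\ge\frac54E.$$
Then $\mathcal D(\nu)\ge\operatorname{Ent}(\nu)/5$, and the claim follows.

It remains to show that $E_k\to0$ along every centered sequence with $J(\nu_k)\le K$ and $\mathcal D(\nu_k)\to0$. The entropies are bounded, so $v_k$ is bounded in $H^1$. Along a subsequence, $v_k$ converges weakly to some $v$, and $e^{v_k}\to e^v$ in every $L^p$, $p<\infty$, by Trudinger's inequality. By Pinsker's inequality, $\nu_k\to e^v/\int e^vdx$ in $L^1$. The limit is a fixed point with barycenter zero, so it equals $\mathcal U$ and $v=0$. The entropy inequality now gives
$$E_k\le\mathcal D(\nu_k)+\log\Pi(\nu_k)(e^{v_k})\to0.\qquad∎$$

### 3.2 Convergence at the critical value

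*Proof of Proposition 3.1.* Fix $z$ and $T$, and use (14) with $\nu=\omega_z$. For $s\ge0$, set
$$j(s)=J(\nu_{Te^s})-J(\mathcal U),\qquad D(s)=\mathcal D(\nu_{Te^s}).$$
Then $j(0)=0$, and $j'\le-D+2\kappa_Te^{-\eta s}$ by (16). Below, constants may depend on an upper bound for $\kappa_T$.

Since $J$ is bounded below, $j$ converges and $D$ is integrable. Lemma 3.2 shows that the limit of $j$ is zero. Together with (17), it also shows that $j\le CD$. Gronwall's lemma therefore gives
$$j(s)\le C\kappa_Te^{-cs},\qquad\text{hence}\qquad\int_s^\infty D(r)\,dr\le C\kappa_Te^{-cs}.$$
By Pinsker's inequality, $\|\partial_s\nu_{Te^s}\|\le\sqrt{2D(s)}+C\kappa_Te^{-\eta s}$. Applying Cauchy–Schwarz on unit intervals, we obtain
$$\int_0^\infty\|\partial_s\nu_{Te^s}\|\,ds\le C\sqrt{\kappa_T}.$$

Thus $\nu_t$ converges in $L^1$, and Lemma 2.9 applies. The limit is a fixed point $\omega_{z_\infty}$, and it is also the weak limit of $\mu_t$. Finally, $\|\omega_{z_\infty}-\omega_z\|\le C\sqrt{\kappa_T}$. By Proposition 2.7, this distance is arbitrarily small with positive probability. Since $z$ was arbitrary, the law of $z_\infty$ has full support. ∎
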